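# Murmurations of class group L-functions: larger primes and optimally short windows

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $1\le Y\le X$, and let $\mathcal D$ be the set of squarefree $D\equiv3\pmod 4$ in $[X,X+Y]$. Put
$$F=\sum_{D\in\mathcal D}(h(-D)-1),\qquad G(p)=\frac{\sqrt p}{F}\sum_{D\in\mathcal D}\ \sum_{\psi\ne1}\ \sum_{N\mathfrak p=p}\psi(\mathfrak p),$$
where $\psi$ runs over class group characters of $\mathbb Q(\sqrt{-D})$. The letters $p,\ell$ denote primes.

We recall Wang's density [W]. For odd $\ell$ let $\kappa_\ell=1-\frac1{\ell^2(\ell+1)}$ and $c_\ell=1-\frac2{\ell^2}-\frac2{\ell^3-\ell}$. Set
$$\kappa=\frac13\prod_{\ell>2}\kappa_\ell,\qquad c(p)=\frac{p+1}{3p}\prod_{\ell>2,\ (\frac p\ell)=1}c_\ell,\qquad \vartheta(y)=2^{\omega(y)+\min(v_2(y),2)}\prod_{\ell\mid y,\ \ell>2}\frac{\kappa_\ell}{c_\ell}.$$
Let $\delta_y(p)$ be the indicator of the following conditions: $(\frac p\ell)=1$ for all odd $\ell\mid y$; $p\equiv3\ (4)$ if $2\Vert y$; $p\equiv5\ (8)$ if $4\Vert y$; and $p\equiv1\ (8)$ if $8\mid y$. The density and its average over the window are
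$$M_p(\xi)=\frac1\kappa\Big(c(p)\sum_{1\le y<2\sqrt\xi}\delta_y(p)\vartheta(y)\sqrt{\frac{\xi}{4\xi-y^2}}-\frac2\pi\sqrt\xi\Big),\qquad 
\mathcal M(p)=\frac{\int_X^{X+Y}M_p(p/t)\sqrt t\,dt}{\int_X^{X+Y}\sqrt t\,dt}.$$

**Previous results.** Building on Zubrilina's work on newforms, Wang [W, Theorem 1] obtains $G(p)=M_p(p/X)+O(X^{-\delta_0+\epsilon})$. Here $p\ll X^{1+\delta_p}$, $Y\sim X^{1-\delta_Y}$, the ratio $p/X$ stays away from the points $y^2/4$, and
$$\delta_0=\min\Big\{\tfrac{13-2\sqrt{37}}{42}-\tfrac67\delta_Y-\tfrac{12}7\delta_p,\ \delta_Y-\delta_p\Big\}.$$
I know of no later improvement for this family, either for all primes or for almost all primes, though I could not search the literature.

**New results.** Fix $\epsilon>0$ and let $X$ be large. In both theorems assume $X^{1/2+\epsilon}\le Y\le X$. They are unconditional and require no separation from the points $y^2/4$.

**Theorem 1.** For every prime $X/4\le p\le X^{5/4}$,
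$$G(p)-\mathcal M(p)\ll_\epsilon X^\epsilon\,\frac{p^{1/2}X^{1/3}+p^{3/4}X^{1/16}}{Y}.$$

**Theorem 2.** For $X/4\le P\le X^2$,
$$\frac1{\pi(P)}\sum_{P<p\le2P}|G(p)-\mathcal M(p)|^2\ll_\epsilon X^\epsilon\,\frac{P^{5/4}}{X^{1/2}Y^{3/2}}.$$
In particular, the murmuration formula holds with a power saving for almost all primes whenever $5\delta_p+6\delta_Y<3$.

For $P\asymp X$ this covers every $Y\ge X^{1/2+\epsilon}$. The exponent $1/2$ is best possible:

**Proposition 3.** If $Y\le X^{1/2}/\log^2X$ and $F\neq0$, then $|G(p)-\mathcal M(p)|\ge1$ for a positive proportion of the primes in $(X/4,X/2]$.

The limiting exponents, each optimized separately, are as follows. Only $1/2$ is claimed to be optimal.

| | Wang | Every prime | Almost all primes |
|---|---|---|---|
| Largest $p$ | $X^{1.0077}$ | $X^{5/4}$ | $X^{8/5}$ |
| Shortest $Y$ | $X^{0.9768}$ | $X^{5/6}$ | $X^{1/2}$ |
| Smallest error | $X^{-0.0107}$ | $X^{-1/6}$ | $X^{-3/8}$ |

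**The unaveraged main term.** Suppose $\xi=p/X$ has distance at least $\delta$ from every $y^2/4$, and $\xi Y/X\le\delta/2$. The derivative of $\sqrt{\xi/(4\xi-y^2)}$ is $-\frac12y^2\xi^{-1/2}(4\xi-y^2)^{-3/2}$. Summing over $y$ gives $\mathcal M(p)=M_p(\xi)+O_{\delta,\epsilon}(X^{\epsilon}\xi^{3/2}Y/X)$. So Theorem 1 gives Wang's formula in its original form with
$$\delta_0=\min\{\tfrac16-\delta_Y-\tfrac12\delta_p,\ \tfrac3{16}-\delta_Y-\tfrac34\delta_p,\ \delta_Y-\tfrac32\delta_p\},$$
whenever this is positive. This allows every $\delta_p<1/12$. The last entry agrees with Wang's for bounded $\xi$. For unbounded $\xi$, his entry $\delta_Y-\delta_p$ uses $4p-y^2X\asymp p$, which fails for $y$ near $2\sqrt\xi$.

**Credit for methods.** The reduction to $x^2+Dy^2=4p$ and the main term are Wang's; I rederive both. Truncating $L(1,\chi)$ by moving to the critical line appears in Soundararajan and Young's work on the prime geodesic theorem. Switching to the cofactor of a large square goes back to Estermann. Treating large square divisors by Parseval follows work of Brüdern, Granville, Perelli, Vaughan and Wooley on $k$-free numbers. Lemma 7(a) adapts the spacing argument of Wolke and Baier for the large sieve with sparse moduli.

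## 2. Notation and quoted results

Write $f\lesssim g$ if $f\ll_{\epsilon'}X^{\epsilon'}g$ for every $\epsilon'>0$, and write $a\sim A$ for $A\le a<2A$. Dyadic variables run over $1,2,4,\dots$. Functions on $\mathbb Z$ are extended by zero to $\mathbb Q$.

For periodic $v$ and $\gamma\in\mathbb Q/\mathbb Z$, let $\hat v(\gamma)$ be the mean of $v(k)e(\gamma k)$. Then $v(k)=\sum_\gamma\hat v(\gamma)e(-\gamma k)$, and $k\mapsto v(k/z^2)$ has coefficients $z^{-2}\hat v(z^2\gamma)$.

Besides the class number formula and Pólya–Vinogradov, we use the following.

* **Heath-Brown** [HB, Theorems 1 and 2]. With $m,n$ odd and squarefree, and $\chi$ primitive and quadratic,
$$\sum_{m\le M}\Big|\sum_{n\le N}a_n\Big(\frac nm\Big)\Big|^2\ll(MN)^\epsilon(M+N)\sum|a_n|^2,\tag{1}$$
$$\sum_{\operatorname{cond}\chi\le Q}|L(\tfrac12+it,\chi)|^4\ll (Q(1+|t|))^{1+\epsilon}.\tag{2}$$
* **Weil.** If $f$ is separable of degree 1 or 2 modulo an odd prime $\ell$, then $\big|\sum_{t\bmod \ell}(\frac{f(t)}\ell)e(jt/\ell)\big|\le2\sqrt\ell$.
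* **Quadratic Weyl sums** [V, Theorem 4.1 and Lemma 2.8, with the Gauss sum bound]. Let $\gamma$ have reduced denominator $q$, and let $\mathfrak g(\gamma)$ be the mean of $e(\gamma x^2)$. Put
$$\theta(\alpha)=\sum_{x^2\le8P}e(\alpha x^2),\qquad \theta_\gamma(\alpha)=\mathfrak g(\gamma)\sum_{1\le j\le8P}\frac{e(j(\alpha-\gamma))}{\sqrt j},$$
and $h_\gamma(\alpha)=q(1+P\|\alpha-\gamma\|)$. Then
$$|\theta-\theta_\gamma|^2\ll q^\epsilon h_\gamma,\qquad|\theta_\gamma|^2\ll P/h_\gamma.\tag{3}$$

We also use two elementary facts about odd primes $p$.

**(E1)** The congruence $x^2\equiv4p\pmod{z^2}$ has $O(\tau(z))$ solutions, by Hensel's lemma.

**(E2)** For each integer $b\ge1$, the equation $x^2+bz^2=4p$ has $O(1)$ solutions. Indeed $\mathbb Q(\sqrt{-b})$ has at most $\tau(4p)$ integral ideals of norm $4p$ and at most six units.

## 3. Reduction

### Expanding the class number

Write $\chi_{-D}=(\frac{-D}{\cdot})$, and define
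$$w(D)=1_{D\equiv3\,(4)}\,\mu^2(D)L(1,\chi_{-D}),\qquad v_{a,n}(D)=1_{D\equiv3\,(4)}1_{a^2\mid D}\,\chi_{-D}(n).$$
The function $v_{a,n}$ has period $8a^2n$. It equals $v_{1,n}(D/a^2)$ if $(a,2n)=1$, and vanishes otherwise.

Fix a smooth $\phi\ge0$ supported in $[1/2,2]$ with $\sum_{K\text{ dyadic}}\phi(t/K)=1$ for $t\ge1$. Put
$$u_{a,K}=\sum_n\frac{\phi(n/K)}n\,v_{a,n}.$$
For $1\le D\le2X$ we have
$$w(D)=\sum_a\mu(a)\sum_Ku_{a,K}(D),\qquad \Big|\sum_Ku_{a,K}(D)\Big|\ll1_{a^2\mid D}\log X.\tag{4}$$

**Lemma 4.** (a) Uniformly in $a$ and $K$, $\ \sum_{1\le D\le2X}|u_{a,K}(D)|^4\lesssim Xa^{-2}K^{-2}$.

(b) If $\gamma$ has denominator $r$, then $\sum_n\frac{\phi(n/K)}n|\hat v_{1,n}(\gamma)|\ll\tau(r)r^{-1}K^{-1/2}$.

*Proof.* (a) Let $D\equiv3\ (4)$ and $a^2\mid D$. Write $D=D_0f^2$ with $D_0$ squarefree, so that $a\mid f$. Mellin inversion gives
$$u_{a,K}(D)=\frac1{2\pi i}\int_{(-1/2)}L(1+s,\chi_{-D})K^s\tilde\phi(s)\,ds.$$
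On this line $|L(1+s,\chi_{-D})|\le\tau(f)|L(1+s,\chi_{-D_0})|$, and $\tilde\phi$ decays rapidly. Hölder's inequality and (2) bound the sum by $\lesssim K^{-2}\sum_{a\mid f}X/f^2$.

(b) Let $n_1$ and $n_2$ be the products of the odd primes dividing $n$ to odd and to positive even order, respectively. Then $v_{1,n}(b)$ is a bounded function modulo 8 times $(\frac{-b}{n_1})1_{(b,n_2)=1}$. By the evaluation of Gauss and Ramanujan sums, $\hat v_{1,n}(\gamma)$ vanishes unless $r=2^in_1d$ with $i\le3$ and $d\mid n_2$. In that case its modulus is at most $n_1^{-1/2}d^{-1}$.

Given $n_1$ and $d$, the quotient $n/(n_1d^2)$ is a square or twice a square. So there are $O(\sqrt{K/(n_1d^2)})$ choices of $n\le2K$. Each pair $(n_1,d)$ therefore contributes $O(K^{-1/2}n_1^{-1}d^{-2})$. ∎

### Local densities

For periodic $v$, let $\sigma_y(v;m)$ be the mean of $v((m-x^2)/y^2)$ over $x\in\mathbb Z$.

**Lemma 5.** For $p\nmid 2y$,
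$$\sigma_y(u_{a,K};4p)\ll\frac{\tau(ay)}{(ay)^2K^{1/2}},\qquad\sum_{a,K}\mu(a)\sigma_y(u_{a,K};4p)=\frac{c(p)\delta_y(p)\vartheta(y)}{y^2}.$$
Moreover $\sum_{a,K}\mu(a)\hat u_{a,K}(0)=\kappa$.

*Proof.* Define $w_\ell(D)=1_{\ell^2\nmid D}(1-\chi_{-D}(\ell)/\ell)^{-1}$ on $\mathbb Z_\ell$, with the extra condition $D\equiv3\ (4)$ when $\ell=2$. Extend it by zero to $\mathbb Q_\ell$. For odd $\ell$ its Haar integral is $\frac\ell{\ell+1}+\frac{\ell-1}{\ell^2}=\kappa_\ell$. The function $w_2$ equals $2/3$ on $3\bmod8$ and $2$ on $7\bmod 8$, so its integral is $1/3$. The last assertion follows, since Lemma 4(b) gives absolute convergence of the sum over $a,n$.

Now let $x$ be Haar distributed in $\mathbb Z_\ell$, let $D=(4p-x^2)/y^2$, and let $\ell^\nu\Vert y$. We compute $I_\ell=\int w_\ell(D)\,dx$. For odd $\ell$ put $\chi=(\frac p\ell)$.

* Let $\ell\nmid2py$. The symbol $(\frac{x^2-4p}\ell)$ has sum $-1$ modulo $\ell$, and $x^2-4p$ has $1+\chi$ roots, all simple. So
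$$I_\ell=\frac{\ell-2-\chi}{2(\ell-1)}+\frac{\ell-\chi}{2(\ell+1)}+(1+\chi)\frac{\ell-1}{\ell^2}.$$
This is $c_\ell$ if $\chi=1$, and $1$ if $\chi=-1$.
* Let $\ell\mid y$ be odd. By Hensel's lemma, the distribution of $D$ restricted to $\mathbb Z_\ell$ is $(1+\chi)\ell^{-2\nu}$ times Haar measure. So $I_\ell=(1+\chi)\ell^{-2\nu}\kappa_\ell$.
* Let $\ell=p$. Units $x$ contribute $1$ and nonunits contribute $1/p$.
* Let $\ell=2$ and $\nu=0$. Then $x$ must be odd and $D\equiv3\ (8)$, so $I_2=1/3$.
* Let $\ell=2$ and $\nu=1$. We need $p\equiv3\ (4)$ and $4\mid x$. The classes $3,7\bmod 8$ then occur equally often, so $I_2=1/3$.
* Let $\ell=2$ and $\nu\ge2$. We need $x=2x'$ with $x'$ odd, and $x'^2$ is uniform on $1+8\mathbb Z_2$. For odd $D$, the condition $p-y^2D/4\equiv1\ (8)$ says that $p\equiv5\ (8)$ if $\nu=2$, and $p\equiv1\ (8)$ if $\nu\ge3$. When it holds, $D$ has density $8\cdot4^{-\nu}$ on the odd integers, so $I_2=8\cdot4^{-\nu}/3$.

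Thus $\prod_\ell I_\ell=c(p)\delta_y(p)\vartheta(y)/y^2$.

By the Chinese remainder theorem, $\sigma_y(v_{a,n};4p)$ is also a product of local integrals. Write $n=kt^2$ with $k$ squarefree. By the first two cases, the factor at a prime $\ell\mid k$ with $\ell\nmid2p$ is $0$ if $\ell\mid ay$, and $-1/\ell$ otherwise. Bounding the other factors by (E1) gives
$$\sigma_y(v_{a,n};4p)\ll\tau(ay)(ay)^{-2}(k,p)/k.$$
At most $\sqrt{2K/k}$ integers $n\le2K$ have a given $k$, and $\sum_k(k,p)k^{-3/2}\ll1$. This proves the first bound. It also gives absolute convergence, so the sum over $a,n$ equals its Euler product $\prod I_\ell$. ∎

### The size of the family

Put $g(t)=\sqrt{t/X}\,1_{[X,X+Y]}(t)$, which has total variation $O(1)$. Let
$$F^*=\frac\kappa\pi\int_X^{X+Y}\sqrt t\,dt\asymp Y\sqrt X.$$

**Lemma 6.** $|F-F^*|\lesssim X$.

*Proof.* We have $F=\frac{\sqrt X}\pi\sum_Dw(D)g(D)-|\mathcal D|$. For $a\le\sqrt{2X}$ consider
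$$\sum_Du_{a,K}(D)g(D)-\hat u_{a,K}(0)\int g.$$
Each $v_{1,n}$ is a combination of two characters modulo $8n$. So for $K\le X/a^2$, Pólya–Vinogradov shows that this difference is $\lesssim K^{1/2}$. For larger $K$, both terms are $\lesssim Xa^{-2}K^{-1/2}$ by Lemma 4 and Hölder. The sum over $K$ is therefore $\lesssim\sqrt X/a$.

For $a>\sqrt{2X}$ only the second term is present, and these terms total $O(\sqrt X)$. Now apply (4) and Lemma 5. ∎

### Isolating the main error

Define
$$S(v;m)=\sum_{y\ge1}\sum_{x\in\mathbb Z}(vg)\Big(\frac{m-x^2}{y^2}\Big),\qquad S^*(v;m)=\sum_{y\ge1}\sigma_y(v;m)J_y(m),$$
where
$$J_y(m)=\int_{\mathbb R}g\Big(\frac{m-x^2}{y^2}\Big)dx=y^2\int_{t<m/y^2}\frac{g(t)\,dt}{\sqrt{m-y^2t}}.$$
We have $J_y(m)=0$ unless $m>y^2X$, and then
$$y^{-2}J_y(m)\ll\min\big(\sqrt Y/y,\ Y(m-y^2X)^{-1/2}\big).\tag{5}$$
So $R(p):=\sum_yy^{-2}J_y(4p)\lesssim\sqrt Y$, and Lemma 5 gives
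$$|S^*(u_{a,K};4p)|\lesssim\tau(a)a^{-2}K^{-1/2}\sqrt Y.\tag{6}$$
Put $S^*(w;4p)=\sum_{a,K}\mu(a)S^*(u_{a,K};4p)$, and
$$E(p)=S(w;4p)-S^*(w;4p),\qquad \Sigma(p)=\sum_{D\in\mathcal D}\chi_{-D}(p).$$

Principal ideals of norm $p$ correspond bijectively to solutions of $x^2+Dy^2=4p$ with $x\in\mathbb Z$ and $y\ge1$. The total number of ideals of norm $p$ is $1+\chi_{-D}(p)$. Orthogonality of characters and the class number formula give
$$G(p)=\frac{\sqrt p}F\Big(\frac{\sqrt X}\pi S(w;4p)-|\mathcal D|-\Sigma(p)\Big).\tag{7}$$
Lemma 5 gives
$$\mathcal M(p)=\frac{\sqrt p}{F^*}\Big(\frac{\sqrt X}\pi S^*(w;4p)-\frac{2Y}{\pi^2}\Big).$$
Now $|\mathcal D|=2Y/\pi^2+O(\sqrt X)$ and $|S^*(w;4p)|\lesssim R(p)$. Since $Y\ge X^{1/2+\epsilon}$, Lemma 6 yields
$$|G(p)-\mathcal M(p)|\lesssim\frac{\sqrt p}Y\Big(|E(p)|+1+\frac{|\Sigma(p)|}{\sqrt X}+\frac{\sqrt X}YR(p)\Big).\tag{8}$$

## 4. Proof of Theorem 1

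Pólya–Vinogradov gives
$$\Sigma(p)\ll\sum_{a\le\sqrt{2X}}\min(\sqrt p\log p,\ X/a^2)\lesssim p^{1/4}X^{1/2}.$$
Also $\sqrt XR(p)/Y\lesssim X^{1/4}$. Put $U=2\sqrt{p/X}$, so that $1\le U\le2X^{1/8}$ and only $y\le U$ occur. By (8), it suffices to prove
$$|E(p)|\lesssim X^{1/3}+U^{1/2}X^{5/16}.\tag{9}$$

Let $N_a$ count the pairs $(x,y)$ for which $D=(4p-x^2)/y^2$ is a multiple of $a^2$ in $[X,X+Y]$. For each $y$, the variable $x$ lies in two intervals of length at most $y\sqrt Y$. By (E1),
$$N_a\lesssim\sqrt X/a^2+U.\tag{10}$$
Set $A_0=X^{1/4}U^{-1/2}$.

**The terms $a>A_0$.** For $A_0\le A\le\sqrt{2X}$ we claim that
$$\sum_{a\sim A}N_a\lesssim\min\Big(UA,\ \frac{\sqrt p}A+A,\ \frac X{A^2}\Big).$$

* The first bound follows from (10).
* For the second, choose $a$, then $x$, then $y$. There are $\lesssim\sqrt p/a^2+1$ integers $|x|<2\sqrt p$ with $a^2\mid4p-x^2$. Each admits $\lesssim1$ values of $y$, since $y\mid4p-x^2$.
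* For the third, fix $b=D/a^2\le2X/A^2$. Apply (E2) to $x^2+b(ay)^2=4p$, and then the divisor bound to $ay$.

If $A\le p^{1/4}$, the first two bounds give $\lesssim(U\sqrt p)^{1/2}\ll UX^{1/4}\ll U^{1/2}X^{5/16}$. If $A>p^{1/4}$, the last two give $\lesssim X^{1/3}$. By (4), the contribution of $a>A_0$ to $S(w;4p)$ is therefore admissible in (9). By (6), the contribution to $S^*(w;4p)$ is $\lesssim\sqrt X/A_0=U^{1/2}X^{1/4}$.

**The terms $a\le A_0$ with $K>K_a:=X^{5/8}/(Ua^2)$.** Here $N_a\lesssim\sqrt X/a^2$, and each $D$ occurs $O(1)$ times by (E2). Hölder and Lemma 4(a) give
$$|S(u_{a,K};4p)|\lesssim N_a^{3/4}(Xa^{-2}K^{-2})^{1/4}\lesssim X^{5/8}a^{-2}K^{-1/2}.$$
The same bound holds for $S^*$ by (6). The sum over $K>K_a$ is $\lesssim U^{1/2}X^{5/16}/a$.

**The terms $a\le A_0$ with $K\le K_a$.** Fix $y\le U$ and $n\le2K$ with $(a,2n)=1$. Note that $n<p$. The conditions $a^2\mid D$ and $D\equiv3\ (4)$ select $\lesssim1$ progressions $x=x_0+8a^2y^2t$. On each of them,
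$$D(t)=D(0)-16a^2x_0t-64a^4y^2t^2.$$
This is constant modulo 8. Modulo an odd prime $\ell\mid n$, it is a separable quadratic if $\ell\nmid y$. If $\ell\mid y$, it is linear and nonconstant, because $x_0^2\equiv4p\not\equiv0\pmod\ell$.

Let $n_0$ be the product of the odd primes dividing $n$. Then
$$\Big|\sum_{t\bmod n_0}\chi_{-D(t)}(n)e(jt/n_0)\Big|\le\tau(n_0)\sqrt{n_0\,(j,n_0)}.$$
Indeed, at a prime $\ell\nmid j$, Weil's bound applies if $v_\ell(n)$ is odd, and the local sum has modulus at most 2 if $v_\ell(n)$ is even. At $\ell\mid j$ we use the trivial bound.

By completion, the sum of $\chi_{-D(t)}(n)$ over any interval is its mean times the length, with error $\lesssim\sqrt n$. The weight $g(D(t))$ has total variation $O(1)$. Partial summation, followed by summation over $y$ and $n$, gives
$$|S(u_{a,K};4p)-S^*(u_{a,K};4p)|\lesssim UK^{1/2}.$$
The sum over $K\le K_a$ is again $\lesssim U^{1/2}X^{5/16}/a$. Summing over $a$ proves (9). ∎

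## 5. Counting fractions

From now on $X/4\le P\le X^2$, and $q$ denotes the reduced denominator of $\gamma\in\mathbb Q/\mathbb Z$. If $q=kz^2$ with $k$ squarefree, put $q^\sharp=kz$. Thus $q\mid n^2$ if and only if $q^\sharp\mid n$.

By (3),
$$|\theta(\alpha)|^2\lesssim P/h_\gamma(\alpha)\quad\text{whenever }h_\gamma(\alpha)\le2\sqrt P.\tag{11}$$
By Dirichlet's approximation theorem, every $\alpha$ admits such a $\gamma$. Define
$$\mathfrak M(H)=\{\alpha\in\mathbb R/\mathbb Z:\ h_\gamma(\alpha)\le H\text{ for some }\gamma\}.$$

**Lemma 7.** Let $Q,Z,T\ge1$ and $H>0$ be at most $X^{O(1)}$.

(a) For each $\alpha$, the number of $\gamma$ with $q\le Q$, $q^\sharp\le Z$ and $\|\alpha-\gamma\|\le1/T$ is
$$\lesssim1+Z^2/\sqrt T+QZ/T.$$

(b) For each $\alpha$, the number of $\gamma$ with $h_\gamma(\alpha)\le H$ is $\lesssim1+H^2/P$.

(c) If $H\le2\sqrt P$, then for every $q$,
$$\frac Tq\sum_{\operatorname{den}\gamma=q}\ \int_{\|\alpha-\gamma\|\le1/T}|\theta|^2\,1_{\mathfrak M(H)}1_{h_\gamma>H}\,d\alpha\lesssim H.$$

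*Proof.* (a) Write $\alpha=b/s+\beta$ with $s\le\sqrt T$ and $|\beta|\le1/(s\sqrt T)$. Put $\eta=|\beta|+1/T$, so that $s\eta\le2/\sqrt T$.

Consider reduced fractions $c/q\neq b/s$ within $1/T$ of $\alpha$. Write $q=kz^2$ with $k$ squarefree, and fix $k$ and a dyadic range $z\sim Z_1$. The integer $j=cs-bq$ satisfies
$$0<|j|\le4kZ_1^2s\eta,\qquad \Big|\frac{j}{ksz^2}-\beta\Big|\le\frac1T,\qquad bkz^2\equiv-j\pmod s.$$
The pair $(j,z)$ determines the fraction.

Given $j$, the middle condition confines $z$ to an interval of length $O(Z_1/(T\eta))$. This is trivial if $|\beta|\le2/T$, and otherwise follows by solving for $z$. The congruence has at most $4^{\omega(s)}(j,s)$ solutions modulo $s$, as one checks at each prime power. Since $\sum_{0<|j|\le J}(j,s)\le2J\tau(s)$, the number of pairs is
$$\lesssim kZ_1^2s\eta\Big(1+\frac{Z_1}{sT\eta}\Big)\ll\frac{kZ_1^2}{\sqrt T}+\frac{kZ_1^3}T.$$
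Sum over $k\le\min(Z/Z_1,Q/Z_1^2)$ and over dyadic $Z_1$, and add 1 for $b/s$.

(b) The fractions with $q\sim Q_1$ are $(2Q_1)^{-2}$-separated. Those being counted have $Q_1\le H$ and lie within $H/(Q_1P)$ of $\alpha$. So there are $O(1+HQ_1/P)$ of them. Sum over dyadic $Q_1$.

(c) Write $\gamma=c/q$ with $0\le c<q$, and lift $\alpha$ to a real number within $1/T$ of $c/q$. If the integrand is nonzero, there is a fraction $b/s\ne c/q$ with $H'/2<h_{b/s}(\alpha)\le H'$, for some $H'=2^{-i}H\ge1$ with $i\geq0$. Then
$$s\le H',\qquad|\alpha-b/s|\le\eta:=H'/(sP),\qquad|\theta(\alpha)|^2\lesssim P/H'.$$

Fix $H'$ and $s$. The integer $cs-bq$ is a nonzero multiple of $(q,s)$ of size at most $qs(\eta+1/T)$. Each such value arises from at most $(q,s)$ pairs $(c,b)$. So there are at most $2qs(\eta+1/T)$ pairs.

Each pair allows a set of $\alpha$ of measure at most $2\min(\eta,1/T)$. These measures sum to at most $8qs\eta/T=8qH'/(PT)$. Summing over $s\le H'$ and multiplying by $(T/q)(P/H')$ gives $O(H')$. Finally sum over $H'$. ∎

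## 6. Proof of Theorem 2

We shall prove
$$\sum_{P<p\le2P}|E(p)|^2\lesssim P^{5/4}(Y/X)^{1/2}.\tag{12}$$
The right side is $\gg P$, because $PY^2\gg X^2$. Only $y\le U_0:=\sqrt{8P/X}$ occur.

To see that (12) suffices, note that (1) gives $\sum_p|\Sigma(p)|^2\lesssim PY$. By (5), $\sum_{m\le8P}(y^{-2}J_y(m))^2\lesssim Y^2$. Minkowski's inequality then gives $\sum_pR(p)^2\lesssim U_0^2Y^2\ll PY^2/X$. So each of the last three terms in the bracket in (8) has square sum $\lesssim P$. Theorem 2 therefore follows from (8) and (12).

### Step 1. Removing the tails

The terms with $a>\sqrt Y$ contribute $\lesssim1$ to $S^*(w;4p)$, by (6).

Let $\mathcal B$ be the set of integers $y^2D$, where $y\le U_0$ and $D\in[X,X+Y]$ is divisible by a square $a^2>Y$. Each such $a\le\sqrt{2X}$ gives at most one $D$, so $|\mathcal B|\ll\sqrt P$. By (4) and the divisor bound, the terms with $a>\sqrt Y$ contribute $\lesssim\rho(4p)$ to $S(w;4p)$, where $\rho(m)=\#\{x:m-x^2\in\mathcal B\}$. Counting solutions of $x_1^2-x_2^2=k_2-k_1$ with $k_i\in\mathcal B$, using the divisor bound when $k_1\neq k_2$, gives
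$$\sum_{m\le8P}\rho(m)^2\lesssim\sqrt P\,|\mathcal B|+|\mathcal B|^2\ll P.$$

For $a\le\sqrt Y$, both $S(u_{a,K};4p)$ and $S^*(u_{a,K};4p)$ are $\lesssim Xa^{-2}K^{-1/2}$, by (E2), Lemma 4(a) and (6). So the terms with $K>X^4$ contribute $O(1)$.

What remains splits into $O(\log^3X)$ blocks, indexed by dyadic $A\le\sqrt Y$, $K\le X^4$ and $U\le U_0$. A block is the part $y\sim U$ of $S(v;4p)-S^*(v;4p)$, where
$$v=\sum_{a\sim A,\ a\le\sqrt Y}\mu(a)u_{a,K}.$$
Fix a block, and put
$$N=U^2Y\le8P,\qquad Z=UAK,\qquad\Omega=P^{3/4}N^{1/2}.$$
Since $\Omega\ll P^{5/4}(Y/X)^{1/2}$, it suffices to show that the square sum of the block over $p$ is $\lesssim\Omega+P$.

### Step 2. Generating functions

Let $f_y(k)=v(k/y^2)$ and $g_y(k)=g(k/y^2)$. Define
$$W(\alpha)=\sum_{y\sim U}\sum_kf_y(k)g_y(k)e(k\alpha),\qquad W_\gamma(\alpha)=\sum_{y\sim U}\hat f_y(\gamma)\sum_kg_y(k)e(k(\alpha-\gamma)).$$
Then $W=\sum_{\gamma\in\Gamma}W_\gamma$. Here $\Gamma$ is the set of fractions whose denominator divides $8n(ay)^2$ for some $a\sim A$, $y\sim U$ and $n\le2K$. For $\gamma\in\Gamma$,
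$$q^\sharp\ll Z,\qquad q\ll Z^2,\qquad q\ll ZUA\le Z\sqrt N.\tag{13}$$

For $m\le8P$, the coefficient of $e(m\alpha)$ in $W\theta$ is the part $y\sim U$ of $S(v;m)$. Also
$$\sigma_y(v;m)=\sum_\gamma\hat f_y(\gamma)\mathfrak g(\gamma)e(-\gamma m).$$
So the coefficient of $e(m\alpha)$ in $\sum_\gamma W_\gamma\theta_\gamma$ is
$$\sum_{y\sim U}\sigma_y(v;m)\sum_{j\ge1}j^{-1/2}g_y(m-j).$$
The inner sum is $J_y(m)+O(1)$ by partial summation. By Lemma 5, $\sum_{y\sim U}|\sigma_y(v;4p)|\lesssim1$. By Parseval, it is therefore enough to prove
$$\int_0^1\Big|\sum_{\gamma\in\Gamma}W_\gamma(\theta-\theta_\gamma)\Big|^2d\alpha\lesssim\Omega.\tag{14}$$

### Step 3. Bounds for $W$ and $W_\gamma$

For $a\le\sqrt Y$, the window contains $O(Y/a^2)$ multiples of $a^2$. Parseval, the divisor bound, Cauchy–Schwarz and Lemma 4(a) give
$$\int_0^1|W|^2\lesssim U\sum_{\substack{a\sim A\\a\le\sqrt Y}}\ \sum_{X\le D\le X+Y}|u_{a,K}(D)|^2\lesssim\frac{U\sqrt{XY}}{AK}\ll\frac{\sqrt{PN}}Z.\tag{15}$$

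Next, $z^2\gamma$ has denominator $q/(q,z^2)$. Taking $z=ay$, Lemma 4(b) gives
$$\sum_{y\sim U}|\hat f_y(\gamma)|\lesssim\frac1{(UA)^2K^{1/2}q}\sum_{z\le4UA}(q,z^2)\ll\frac1{UAK^{1/2}q}\sum_{\substack{d\mid q\\d^\sharp\le4UA}}\frac d{d^\sharp}.$$
The number $d/d^\sharp$ is the largest integer whose square divides $d$. It is at most $q/q^\sharp$, and at most $d^\sharp\le4UA$. Hence it is $O((UAq/q^\sharp)^{1/2})$, and
$$\sum_{y\sim U}|\hat f_y(\gamma)|\lesssim C_q:=(Zqq^\sharp)^{-1/2}.$$
At most $\tau(n)$ integers $q$ have $q^\sharp=n$. Therefore
$$\sum_{q^\sharp\ll Z}qC_q^2\lesssim1/Z.\tag{16}$$
Each $g_y$ has total variation $O(1)$ and support of length $O(N)$. So
$$|W_\gamma(\alpha)|\lesssim C_q\min(N,\|\alpha-\gamma\|^{-1})\ll\sum_{T\le N\text{ dyadic}}TC_q\,1_{\|\alpha-\gamma\|\le1/T}.\tag{17}$$

### Step 4. The minor arcs

We choose the major arcs according to the block. Set
$$H=\min(2\sqrt P,\ P^{3/4}/Z),\qquad\mathfrak M=\mathfrak M(H),$$
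and let $\mathfrak m$ be the complement of $\mathfrak M$. Since $h_\gamma(\alpha)\le H$ implies $\alpha\in\mathfrak M$,
$$\sum_\gamma W_\gamma(\theta-\theta_\gamma)=W\theta1_{\mathfrak m}+\sum_\gamma W_\gamma\Big[(\theta-\theta_\gamma)1_{h_\gamma\le H}+\theta1_{\mathfrak M}1_{h_\gamma>H}-\theta_\gamma1_{h_\gamma>H}\Big].\tag{18}$$
If $H=2\sqrt P$, then $\mathfrak m$ is empty. Otherwise (11) and (15) give
$$\int_{\mathfrak m}|W\theta|^2\lesssim\frac PH\cdot\frac{\sqrt{PN}}Z=\Omega.$$

### Step 5. The three remaining terms

By (17), we may fix a dyadic $T\le N$ and estimate
$$\mathcal I=\int_0^1\Big(T\sum_{\gamma\in\Gamma}C_q\,1_{\|\alpha-\gamma\|\le1/T}\,|\Phi_\gamma(\alpha)|\Big)^2d\alpha,$$
where $\Phi_\gamma$ is one of the three terms in the bracket in (18). Suppose that at most $\nu$ summands are nonzero at each $\alpha$. Suppose also that, for every denominator $q$ occurring in $\Gamma$,
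$$\frac Tq\sum_{\operatorname{den}\gamma=q}\int_{\|\alpha-\gamma\|\le1/T}|\Phi_\gamma|^2\le B.$$
Then Cauchy–Schwarz and (16) give
$$\mathcal I\lesssim\nu TB/Z.\tag{19}$$
By (13) and Lemma 7(a), we may always take
$$\nu T\lesssim T+Z^2\sqrt N.\tag{20}$$
By (13) and $T\le8P$, every nonzero summand has
$$h_\gamma(\alpha)\ll Z^2P/T.\tag{21}$$

**First term.** Lemma 7(b) gives $\nu\lesssim1$. By (3) and (21), we may take
$$B\lesssim\min(\sqrt P,Z^2P/T)\le ZP^{3/4}T^{-1/2}.$$
So $\mathcal I\lesssim P^{3/4}T^{1/2}\le\Omega$.

For the other two terms we may assume $T\ll Z^2\sqrt P$. If $H=2\sqrt P$, this follows from $h_\gamma>H$ and (21). Otherwise $Z\gg P^{1/4}$, and it follows from $T\le8P$. Taking the geometric mean with $T\le N$ gives
$$T\sqrt P/Z\ll\Omega.\tag{22}$$

**Second term.** Lemma 7(c) gives $B\lesssim H$. By (19), (20) and (22),
$$\mathcal I\lesssim TH/Z+ZH\sqrt N\ll\Omega.$$

**Third term.** Split it into $O(\log X)$ ranges $H_1<h_\gamma\le2H_1$ with $H_1\ge H$. On each range, (3) gives $B\ll P/H_1$. Lemma 7(b) and (20) give
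$$\nu T\lesssim T+\min(NH_1^2/P,\ Z^2\sqrt N)\le T+ZH_1N^{3/4}P^{-1/2}.$$
Therefore
$$\mathcal I\lesssim\frac{TP}{ZH}+P^{1/2}N^{3/4}\ll\frac{T\sqrt P}Z+TP^{1/4}+P^{1/2}N^{3/4}\ll\Omega,$$
by (22) and $T\le N\le8P$.

This proves (14), hence (12) and Theorem 2. The statement about almost all primes follows from Chebyshev's inequality. ∎

## 7. Proof of Proposition 3

We have $c(p)\ge\frac13\prod_{\ell>2}c_\ell>0$. So $M_p(\xi)\to+\infty$ as $\xi\downarrow1/4$, uniformly in $p$. Choose an absolute $0<\eta<1/8$ such that $M_p(\xi)\ge1$ for $1/4<\xi\le1/4+2\eta$. For large $X$, we then have $\mathcal M(p)\ge1$ whenever
$$1/4+\eta\le p/X\le1/4+2\eta.$$
There are $\gg X/\log X$ such primes.

For these primes, a solution of $x^2+Dy^2=4p$ with $D\in\mathcal D$ must have $y=1$. There are only $O(Y\sqrt X)=O(X/\log^2X)$ possible pairs $(x,D)$, and each determines $p$. So $S(w;4p)=0$ for almost all of these primes. Since $|\mathcal D|+\Sigma(p)\ge0$, formula (7) then gives $G(p)\le0$, and $|G(p)-\mathcal M(p)|\ge1$. ∎
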